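\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sef}{\sin^2 \theta_{eff}^{lept}}
\newcommand{\es}{s_{eff}^2}
\newcommand{\ps}{s_{p}^2}
\newcommand{\pc}{c_{p}^2}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dx}{\partial_\xi}
\begin{document}

\begin{center}
{\Large \bf Scale- and Gauge-Independent Formulation of $\sef$.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
\bf Abstract
\end{center}
{\small
We extend the effective scheme of renormalization so that the leptonic mixing
parameter and the $W$ mass are independent of the electroweak scale and of the
gauge at every finite order. The extension places the mixing parameter at the
complex $Z$ pole. We show that the standard definition of $\sef$ at real
$q^2=M_Z^2$, used in the existing two- and three-loop calculations, is gauge
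dependent, and we derive this dependence explicitly. At two loops the Landau
gauge value lies $1.9\times10^{-5}$ below the Feynman gauge value. At three loops
the result grows without bound with the gauge parameter, and it also acquires a
scale dependence if the fields are minimally renormalized. We obtain the
conversion to the pole parameter through $\mathcal{O}(\alpha^2\alpha_s)$. It is
$+1.4\times10^{-5}$, more than twice the accuracy foreseen for FCC-ee.}

\newpage

The mixing parameter $\sef\equiv\es$ and the mass $M_W$ provide two of the
sharpest tests of the Standard Model (SM). At FCC-ee the error of $\es$ is
expected to fall to $0.6\times10^{-5}$ or less, while the theoretical error has
been estimated at $4.3\times10^{-5}$ \cite{dub,cf}. Closing this gap requires
three-loop calculations, and a definition that remains unambiguous at that order.

Ferroglia, Ossola and Sirlin \cite{fos} adopted $\es$ itself as the renormalized
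mixing parameter. Their effective (EFF) scheme removes the electroweak scale $\mu$
from the calculation of $\es$ and $M_W$, including the two-loop terms enhanced by
powers of $M_t^2$. It was developed further in Ref.~\cite{fops}, and a related
scheme is used in Drell--Yan analyses \cite{cpv}. The complete two-loop
corrections to $\es$ have since been obtained \cite{acf,hmu}, as have the leading
top-quark \cite{faisst} and leading fermionic \cite{cf} three-loop terms and the
QCD corrections of $\mathcal{O}(\alpha\alpha_s^2)$ and
$\mathcal{O}(\alpha\alpha_s^3)$ \cite{qcd}. For $M_W$ the
$\mathcal{O}(\alpha^2\alpha_s)$ terms are now known \cite{dfgu}. In this
literature $\es$ is defined by the $Z$ couplings at real $q^2=M_Z^2$ and is
treated as an observable. In particular, Ref.~\cite{acf} infers its gauge
invariance from that of the residue at the complex pole. However, that residue
(Eq.~(12) of Ref.~\cite{acf}) contains terms proportional to $iM_Z\Gamma_Z$ which
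are absent from the definition of $\es$ (Eq.~(14) of Ref.~\cite{acf}).

Terms of this kind are known to make the conventional mass \cite{sir91} and
partial widths \cite{gks} of an unstable particle gauge dependent. It is also known
that the complex pole and its residues are gauge independent \cite{sir91,gks,gg}.
We take these ideas, and the use of the Nielsen identities to analyze them, from
those papers. The gauge dependence of the one-loop amplitudes was given in
Ref.~\cite{ds}. To our knowledge, the consequences for $\es$ have not been
worked out.

The purpose of this paper is to give a version of the EFF scheme that is scale and
gauge independent in every order, Eqs.~(\ref{eff}--\ref{good}), and to show that
the standard parameter cannot serve as its basis. We find the two-loop gauge
dependence of $\es$ for all values of the gauge parameter, Eq.~(\ref{two}). We
find its complete three-loop gauge dependence for $\xi>M_Z^2/M_W^2$,
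Eq.~(\ref{three}), and a three-loop scale dependence, Eq.~(\ref{scale}). We then
convert the existing predictions to the new scheme, Eqs.~(\ref{conv},
\ref{conv3}).

We work in the linear $R_\xi$ gauges with $\xi\equiv\xi_W$ arbitrary and
$\xi_Z=\xi_\gamma=1$. Tadpoles are cancelled, quark mixing is neglected, and
fermions other than the top quark are massless, except in the renormalization of
the charge. Let $a,b,d$ run over $A,Z$, and let $f$ label a light fermion of
definite chirality, with charge $Q_f$ and weak isospin $I_f$. We call
$\Pi_{ab}(q^2)$ the transverse inverse propagators and $v_{af}(q^2)$ the
one-particle irreducible (1PI) vertices, including the renormalization of the
external fermions. In lowest order
\begin{equation}
\Pi_{AA}=q^2,\quad \Pi_{ZZ}=q^2-M_Z^2,\quad v_{Af}=eQ_f,\quad
v_{Zf}=g_f\equiv\frac{g}{c}\,(I_f-s^2Q_f),
\end{equation}
where $s^2=1-c^2$ is the mixing parameter and $e=gs$. The amplitude for
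$f\bar f\to f'\bar f'$ is $-J\cdot J'$ times $B_{ff'}-v_{af}(\Pi^{-1})_{ab}v_{bf'}$.
Here $J,J'$ are the currents, and $B$ has no $A$ or $Z$ exchange in the $q^2$
channel. The resonant part of the second term is $-V_fV_{f'}/D$, with
\begin{equation}
D=\Pi_{ZZ}-\frac{\Pi_{ZA}^2}{\Pi_{AA}},\qquad
V_f=v_{Zf}-\frac{\Pi_{ZA}}{\Pi_{AA}}\,v_{Af}.
\end{equation}
For the two chiralities of a charged lepton we write $V_L=n(\sigma-\frac12)$ and
$V_R=n\sigma$, so that $g_V/g_A=1-4\sigma$. The infrared QED factor is common to
$V_L$ and $V_R$ and drops out of $\sigma$ \cite{acf}. The pole
$\bar s=M_Z^2-iM_Z\Gamma_Z$ is the zero of $D$; throughout, $M_Z$ and $\Gamma_Z$
denote these pole parameters, and $\gamma_Z\equiv\Gamma_Z/M_Z$. We compare
\begin{equation}\label{defs}
\es=\re\sigma(M_Z^2)\qquad\mbox{and}\qquad \ps=1-\pc=\re\sigma(\bar s).
\end{equation}
The first is the standard definition \cite{acf,cf}, in which the fields are
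renormalized so that $\Pi_{ZA}(0)=0$.

Our basic tool is the following form of the Nielsen identities \cite{gks,gg}. At
fixed physical parameters, and for on-shell fermions,
\begin{equation}\label{ni}
\dx\Pi_{ab}=\Lambda_{ad}\Pi_{db}+\Lambda_{bd}\Pi_{da},\qquad
\dx v_{af}=\Lambda_{ad}\,v_{df}+\Pi_{ad}K_{df}.
\end{equation}
Here $\Lambda_{ad}$ and $K_{df}$ are 1PI functions that begin at one loop. They
contain the BRST source of the field $d$, the BRST partner $\chi$ of $\xi$, and
either the field $a$ or the pair $f\bar f$. The same identities hold for the other
gauge parameters. A change of field renormalization has the same form, with
constant $\Lambda$ and $K=0$. As in Refs.~\cite{gks,gg}, we take all these 1PI
functions to be finite at $\bar s$.

Let $z_Z=1$ and $z_A=-\Pi_{ZA}/\Pi_{AA}$, so that $z_a\Pi_{ab}=D\delta_{bZ}$ and
$V_f=z_av_{af}$. Differentiating $z_a\Pi_{aA}=0$ gives
$\dx z_a+z_b\Lambda_{ba}=\eta z_a-\delta_{aA}\Lambda_{AZ}D/\Pi_{AA}$, where
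$\eta=z_b\Lambda_{bZ}$. Therefore
\begin{equation}\label{dV}
\dx D=2\eta D,\qquad \dx V_f=\eta V_f+D\,C_f,\qquad
C_f=K_{Zf}-\Lambda_{AZ}\frac{v_{Af}}{\Pi_{AA}}.
\end{equation}
Since $\sigma=V_R/n$ and $n=2(V_R-V_L)$, we obtain the exact relation
\begin{equation}\label{master}
\dx\sigma=D\,F,\qquad F=\frac{2\sigma C_L+(1-2\sigma)C_R}{n}.
\end{equation}
Note that $F$ is unchanged by $C_f\to C_f+\beta V_f$, for any $\beta$. Because
$D(\bar s)=0$, both $\bar s$ and $\ps$ are independent of the gauge and of the
field renormalization. They can thus be computed from bare amplitudes, and do not
depend on $\mu$.

We now construct the scheme. We define $\Delta r_p$ and $\rho_p$ by
\begin{equation}\label{eff}
\ps\pc=\frac{\pi\alpha}{\sqrt2\,G_\mu M_Z^2\,(1-\Delta r_p)},\qquad
M_W^2=M_Z^2\,\pc\,\rho_p .
\end{equation}
The parameters are $y=(G_\mu,\ps,M_Z^2,M_t^2,M_H^2)$. All masses are defined by
their poles, and $\alpha_s$ is a further input, fixed at a scale of its own. Let
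$x$ be the corresponding $\overline{MS}$ parameters. An $\overline{MS}$
calculation gives
\begin{equation}
y=x+\Delta(x,\mu),\qquad R=1+R_1(x,\mu)+R_2(x,\mu)+\cdots,
\end{equation}
where $R$ stands for $1-\Delta r_p$ or $\rho_p$, and $R_k$ is its $k$-loop term.
To eliminate $x$, we write
$R=\int d^5x\,R(x)\det(1+\partial\Delta)\,\delta(x+\Delta-y)$, expand the
$\delta$ function in $\Delta$, and integrate by parts. This gives the
Lagrange--Good formula \cite{good}
\begin{equation}\label{good}
R=\sum_{m}\frac{(-1)^{|m|}}{m!}\,
\partial^m\!\left[R\,\Delta^m\det(1+\partial\Delta)\right]_{x=y},
\end{equation}
where $m$ is a multi-index. The $m$-th term is of order $G_\mu^{|m|}$ or higher,
so each order receives finitely many contributions. For example, the two-loop term
is $R_2-\Delta_i^{(1)}\partial_iR_1$.

By Eq.~(\ref{eff}), $R$ is built from quantities that depend neither on $\mu$ nor
on the gauge, and the same is true of $y$. Hence the derivatives of the series
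(\ref{good}) with respect to $\mu$ and the gauge parameters vanish at fixed $y$.
The $y_i$ are independent variables, so this holds separately for each power of
$G_\mu$. Every truncation of Eq.~(\ref{good}) is therefore scale and gauge
independent, with no expansion in $M_t$. As in Ref.~\cite{fos}, the first relation
in Eq.~(\ref{eff}) is solved for $\ps$ without reference to $M_W$, and the second
then gives $M_W$.

The argument does not apply to $\es$, because $D(M_Z^2)\neq0$. To find out whether
it really fails we need $F$, and we begin at one loop. In the corrections we set
$M\equiv M_W=cM_Z$, $r=1/c^2$, and
$\alpha_e\equiv e^2/4\pi=\sqrt2G_\mu M_Z^2s^2c^2/\pi$. Among the neutral fields,
only $W^3=cZ+sA$ has a nonlinear BRST variation. For the unrenormalized functions
this means $K_{df}=u_dK_f$ and $\Lambda_{ad}=u_d\Lambda_a$, with $u_Z=c$, $u_A=s$.
Since $u_dv_{df}=gI_f$, the identities for the box diagrams (with $f,f'$ in
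different generations) and for the photon vertex are
\begin{equation}\label{ni1}
\dx B_{ff'}=gI_{f'}K_f+gI_fK_{f'},\qquad
\dx v_{Af}=gI_f\Lambda_A+s\,q^2K_f .
\end{equation}

The left-hand sides can be computed directly. The $W$ propagator is
$-iP^{\mu\nu}$, with
\begin{equation}
P^{\mu\nu}(k)=\frac{g^{\mu\nu}-k^\mu k^\nu/M^2}{k^2-M^2}
+\frac{k^\mu k^\nu/M^2}{k^2-\xi M^2},\qquad
\dx P^{\mu\nu}=\frac{k^\mu k^\nu}{(k^2-\xi M^2)^2}.
\end{equation}
Consider the tree amplitudes for $f(p)\bar f\to W(k)W(l)$ by fermion exchange, and
for $A\to W(k)W(l)$, with $l=q-k$. Up to a common phase, contraction with $k_\mu$
turns them into
\begin{equation}\label{ward}
g^2I_fJ^\nu\left[1+\frac{m^2}{(p-k)^2-m^2}\right],\qquad
e\left[q^2\epsilon^\nu-(l^2g^{\nu\alpha}-l^\nu l^\alpha)\epsilon_\alpha\right].
\end{equation}
Here $\epsilon$ is the transverse photon polarization, and $m$ is the mass of the
isospin partner of $f$, which is nonzero only for $f=b_L$. Let
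$\langle T^{\mu\nu}\rangle$ be the coefficient of $g^{\mu\nu}$ in
$\int d^4k\,T^{\mu\nu}/[i\pi^2(k^2-\xi M^2)^2]$, dimensionally regularized, and
define
\begin{equation}
H=\langle P^{\mu\nu}(l)\rangle,\quad
H_t=\left\langle\frac{P^{\mu\nu}(l)}{(p-k)^2-M_t^2}\right\rangle,\quad
X=\left\langle\frac{l^2g^{\mu\nu}-l^\mu l^\nu}{l^2-M^2}\right\rangle .
\end{equation}
The other tensor structures vanish against the currents. We join two of the
amplitudes (\ref{ward}), with a factor 2 because either $W$ may be differentiated.
For a left-handed lepton $\ell$ this gives
\begin{align}
\dx B_{f\ell}&=-\frac{g^4}{8\pi^2}\,I_fI_\ell
\left(H+\delta_{fb_L}M_t^2H_t\right),\label{box}\\
\dx v_{A\ell}&=-\frac{g^2}{8\pi^2}\,eI_\ell\left(q^2H-X\right)+\mbox{const}.
\label{vert}
\end{align}
Goldstone bosons do not couple to the lepton line. The constant is independent of
$q^2$. It comes from the lepton self-energy and from the vertex with a single $W$,
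in which the factors $k^\mu k^\nu$ cancel both fermion propagators.

Comparison with Eq.~(\ref{ni1}), first for two leptons and then for general $f$,
yields
\begin{equation}
K_f=-\frac{g^3I_f}{16\pi^2}\left(H+2\delta_{fb_L}M_t^2H_t\right),\qquad
\Lambda_A=-\frac{g^2s}{16\pi^2}\left(q^2H-2X\right)+\mbox{const}.
\end{equation}
Imposing $\Pi_{ZA}(0)=0$ in every gauge forces $\Lambda_{AZ}(0)=0$, by
Eq.~(\ref{ni}). Thus $\Lambda_{AZ}=c\,[\Lambda_A(q^2)-\Lambda_A(0)]$. Using
$gI_f=c\,g_f+s\,eQ_f$, we find
\begin{equation}\label{C1}
C_f^{(1)}=-\frac{g^2c^2H}{16\pi^2}\,g_f-\frac{g}{c}\,Q_fF^{(1)}
+\delta_{fb_L}\frac{g^3c}{16\pi^2}M_t^2H_t,
\end{equation}
where
\begin{equation}\label{F1}
F^{(1)}=\frac{\alpha_ec^2}{2\pi}\,\frac{X(q^2)-X(0)}{q^2}.
\end{equation}
The first term in Eq.~(\ref{C1}) is proportional to $V_f$ and does not contribute
to $F$. Inserting the second into Eq.~(\ref{master}) confirms that $F^{(1)}$ is the
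one-loop value of $F$. In terms of the standard two-point integrals \cite{denner},
with squared masses $\xi M^2$ and $M^2$,
\begin{equation}\label{XB}
X=\dx\left(B_0-B_{00}/M^2\right)+\mbox{const}.
\end{equation}

We can now evaluate the two-loop gauge dependence. In leading order
$D(M_Z^2)=iM_Z\Gamma_Z$, so that $\dx\es=-M_Z\Gamma_Z\,\im F^{(1)}$. At
$q^2=M_Z^2$ the integrals in Eq.~(\ref{XB}) have an imaginary part only when
$\xi<\xi_0\equiv(1/c-1)^2\approx0.02$. It is
\begin{equation}
\im\left(B_0-\frac{B_{00}}{M^2}\right)=\pi Y,\qquad
Y=\frac{\sqrt\lambda}{r}\left(1+\frac{\lambda}{12r}\right)\theta(\xi_0-\xi),
\end{equation}
with $\lambda=(r-1-\xi)^2-4\xi$. Integrating over $\xi$, we obtain at
$\mathcal{O}(\alpha^2)$
\begin{equation}\label{two}
\es(\xi)-\es(1)=-\frac{\alpha_e}{2}\,c^2\gamma_Z\,Y .
\end{equation}
In the Landau gauge this equals
$-\frac12\alpha_e\gamma_Zs^2c^2\,(1+s^4/12c^2)$. As $F^{(1)}$ contains no quark
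loop, Eq.~(\ref{two}) also holds at $\mathcal{O}(\alpha^2\alpha_s^k)$ when
$\gamma_Z$ includes its QCD corrections. Moving the real point by
$\mathcal{O}(\alpha^2)$, for instance to the LEP mass, does not change it.

Eq.~(\ref{two}) can be checked without the Nielsen identities. Consider the cut
through one physical $W$ and one particle of squared mass $\xi M^2$, which is
either the unphysical mode of the $W$ or the Goldstone boson $\phi$. It adds
$(Y/8\pi)(\mathcal{A}^\phi_i\mathcal{A}^\phi_j-\mathcal{A}_i\mathcal{A}_j)$ to the
imaginary part of the 1PI function connecting $i$ and $j$, where now
$r=q^2/M^2$ in $Y$. For a lepton $f$ the amplitudes are
\[
\mathcal{A}_a=\frac{gu_a(q^2-M^2)}{M},\quad \mathcal{A}_f=\frac{g^2I_f}{M},\quad
\mathcal{A}^\phi_A=eM,\quad \mathcal{A}^\phi_Z=-\frac{gs^2M}{c},\quad
\mathcal{A}^\phi_f=0 .
\]
Inserting them in $V_f$ gives the contribution
$\frac12\alpha_ec^2Y(q^2-M_Z^2)/q^2$ to $\im\sigma$. This vanishes at $q^2=M_Z^2$,
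but its slope adds $\frac12\alpha_ec^2\gamma_ZY$ to $\re\sigma(\bar s)$. That term
cancels Eq.~(\ref{two}), as it must.

One might hope to avoid the problem by excluding gauges with small $\xi$. This
fails at three loops. Let $\xi>r$, so that no line of squared mass $\xi M^2$ can be
cut at $q^2=M_Z^2$. Then $F^{(1)}$ is real and $\im D^{(1)}=\gamma_Zq^2$.
Expanding $D(M_Z^2)-D(\bar s)$, we find $\re D(M_Z^2)=-\Gamma_Z^2$ at
$\mathcal{O}(\alpha^2)$. Therefore, at $\mathcal{O}(\alpha^3)$,
\begin{equation}\label{start3}
\dx\es=-M_Z\Gamma_Z\left[\gamma_ZF^{(1)}+\im F^{(2)}\right].
\end{equation}
Only the absorptive parts of the two-loop functions $\Lambda$ and $K$ are needed.

In each of their diagrams a $W$ and a charged ghost leave the BRST source. The
ghost line ends at $\chi$, where an unphysical charged line begins. That line is a
combination of $\partial\cdot W$ and $\phi$, and has its only pole at $\xi M^2$.
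Cuts through $H$, $t$ or two $W$ bosons are closed. The remaining two-loop cuts are
of three kinds.

i) Two neutral bosons or ghosts. The side containing the source is then a one-loop
function without fermion lines. It vanishes by charge conjugation, since the source
and all neutral boson and ghost fields other than $H$ are odd.

ii) Three particles. The side containing the source is then a tree. The ghost line
cannot be cut, because it would either be charged or be accompanied by two charged
bosons. Hence $\chi$ lies on this side, the unphysical line must split, and the $W$
is cut. The only open state is a $W$ and a light-fermion pair produced by the
unphysical line. Its amplitude vanishes, since the massless current is conserved
and does not couple to $\phi$.

iii) A light-fermion pair $f'\bar f'$. This is the only cut that contributes.

With the phase-space factor $\varrho=q^2/24\pi$, and with sums that include color,
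the cutting rules give
\begin{align}
\im\Pi^{(1)}_{ab}&=\varrho\sum_{f'}v_{af'}v_{bf'}, &
\im v^{(1)}_{af}&=\varrho\sum_{f'}v_{af'}B_{f'f},\nonumber\\
\im\Lambda^{(2)}_{AZ}&=\varrho\sum_{f'}K^{(1)}_{Zf'}\,eQ_{f'}, &
\im K^{(2)}_{Zf}&=\varrho\sum_{f'}K^{(1)}_{Zf'}B_{f'f}.
\end{align}
Here $B_{f'f}$ is the $J=1$ projection of the tree-level $t$-channel exchange.
Substituting in the definitions of $V_f$ and $C_f$, we obtain
\begin{equation}\label{watson}
\im V^{(1)}_f=\varrho\sum_{f'}g_{f'}N_{f'f},\qquad
\im C^{(2)}_f=\varrho\sum_{f'}C^{(1)}_{f'}N_{f'f},
\end{equation}
with $N_{f'f}=B_{f'f}-e^2Q_{f'}Q_f/q^2$. These two relations have the same form,
so the first term of Eq.~(\ref{C1}) again drops out of $F$, and we omit it.

The exchange of a boson of mass $m$ and coupling $\kappa$ contributes
$\kappa^2\varphi(m^2/q^2)/16\pi$ to $\varrho B$, where
\begin{equation}
\varphi(w)=2\int_0^1\frac{(1-x)^2}{w+x}\,dx=2(1+w)^2\ln(1+1/w)-2w-3 .
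\end{equation}
For a final charged lepton of chirality $h=L,R$, we call $p_h$ the $Z$-exchange
contribution and $p_\gamma$ the photon-exchange contribution. The latter is
infrared divergent but independent of $h$. We call $p_W$ the contribution of
$\nu\bar\nu\to\ell_L\bar\ell_L$. Then
\begin{equation}
p_W=\frac{\alpha_e}{8s^2}\,\varphi(M^2/q^2),\qquad
p_L-p_R=\frac{\alpha_e(1-4s^2)}{16s^2c^2}\,\varphi(M_Z^2/q^2).
\end{equation}
The sums over light chiral fermions are $\sum Q_f^2=40/3$ and $\sum I_fQ_f=5$.
Eqs.~(\ref{C1}, \ref{watson}) now give
\begin{align}
\im V_h^{(1)}&=g_h(p_\gamma+p_h)+\delta_{hL}\,g_\nu p_W
+\frac gc\,\frac{5\alpha_e}{18}(3-8s^2),\label{imV}\\
\im C_h^{(2)}&=\frac gc\left[F^{(1)}\left(p_\gamma+p_h-\frac{20\alpha_e}{9}\right)
-\frac{\alpha_e^2c^2}{24\pi s^2}M_t^2H_t\right].\label{imC}
\end{align}
From Eq.~(\ref{imV}), $\im n/n=p_\gamma+2s^2p_R+(1-2s^2)p_L-p_W$. The imaginary
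part of $\sigma$ does not enter $\im F^{(2)}$, because $C_L^{(1)}=C_R^{(1)}$. Thus
$p_\gamma$ cancels in Eq.~(\ref{master}), and at $q^2=M_Z^2$
\begin{equation}\label{imF}
\gamma_ZF^{(1)}+\im F^{(2)}=\Omega F^{(1)}
-\frac{\alpha_e^2c^2}{24\pi s^2}M_t^2H_t,
\end{equation}
\begin{equation}\label{omega}
\Omega=\gamma_Z-\frac{20\alpha_e}{9}+\frac{\alpha_e}{8s^2}\,\varphi(c^2)
-\frac{\alpha_e(1-4s^2)^2}{16s^2c^2}\,\varphi(1).
\end{equation}

Combining Eqs.~(\ref{F1}, \ref{start3}, \ref{imF}), we arrive at the complete
$\mathcal{O}(\alpha^3)$ result for $\xi>r$:
\begin{equation}\label{three}
\dx\es=\frac{\alpha_ec^2\gamma_Z}{2\pi}
\left[\Omega\,U(\xi)+\frac{\alpha_e}{12s^2}\,T(\xi)\right].
\end{equation}
The functions $U=X(0)-X(M_Z^2)$ and $T=M_Z^2M_t^2H_t$ have the Feynman-parameter
representations
\begin{align}
U&=\int_0^1dx\,x\left[\frac1{d_1}-\frac1{d_0}+\frac12\ln\frac{d_0}{d_1}\right],\\
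T&=rt\int_0^1dx\int_0^{1-x}dy\,x
\left[\frac1{d_2^2}+\frac1{2d_2}-\frac1{2d_3}\right].
\end{align}
Here $t=M_t^2/M^2$ and
\begin{align*}
d_0&=x\xi+1-x, & d_1&=d_0-x(1-x)r,\\
d_2&=x\xi+y+(1-x-y)t-xyr, & d_3&=d_2+y(\xi-1).
\end{align*}
For $\xi>r$ we have $0<d_1\le d_0$ and $0<d_2\le d_3$, so $U$ and $T$ are
positive. Since $\Omega\approx0.013$ is also positive, $\es$ is a strictly
increasing function of $\xi$. For large $\xi$, dominated convergence gives
$\xi U\to r/12$ and $\xi T\to rt/8$. Hence
\begin{equation}\label{log}
\es(\xi)\sim\frac{\alpha_e\gamma_Z}{24\pi}
\left(\Omega+\frac{\alpha_et}{8s^2}\right)\ln\xi+\cdots\qquad(\xi\to\infty),
\end{equation}
and the three-loop term is unbounded. Eq.~(\ref{three}) contains contributions
with one and with two closed fermion loops, but none with three. This is why the
effect does not appear in Ref.~\cite{cf}.

The same calculation reveals a scale dependence. Suppose that the fields are
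renormalized minimally, so that $\Pi_{ZA}(0)\neq0$. The amplitudes are then related
to those used above by $Z\to Z+\zeta A$, with $\zeta=-\Pi_{ZA}(0)/M_Z^2$. In the
Feynman gauge $\zeta=(\alpha_ec/2\pi s)\ln(\mu^2/M^2)$ \cite{denner}. This
transformation is the case $K=0$, $\Lambda_{AZ}=\zeta$ of Eq.~(\ref{ni}), for
which $F^{(1)}=sc\,\zeta/q^2$ and the $H_t$ term is absent. Only one-loop cuts are
now involved, so Eq.~(\ref{imF}) applies at $\xi=1$. It gives
\begin{equation}\label{scale}
\mu^2\frac{d\es}{d\mu^2}=-\frac{\alpha_ec^2}{2\pi}\,\gamma_Z\,\Omega .
\end{equation}
At three loops, the scale independence of $\es$ therefore rests on a convention
for the fields. That of $\ps$ does not.

It remains to connect $\ps$ with the existing calculations. Expanding
Eq.~(\ref{defs}) in the width,
\begin{equation}\label{taylor}
\ps-\es=M_Z\Gamma_Z\,\im\sigma'(M_Z^2)
-\tfrac12M_Z^2\Gamma_Z^2\,\re\sigma''(M_Z^2)+\cdots .
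\end{equation}
For $\xi>\xi_0$, Eq.~(\ref{imV}) gives the one-loop absorptive part
\begin{equation}\label{imsig}
\im\sigma=\frac{5\alpha_e}{18}(3-8s^2)+\frac{\alpha_e}{8}\varphi(M^2/q^2)
-\frac{\alpha_e(1-2s^2)(1-4s^2)}{16c^2}\varphi(M_Z^2/q^2).
\end{equation}
At $q^2=M_Z^2$ this corresponds to $\im\sigma/s^2\approx0.013$, in agreement with
Ref.~\cite{gs}. The first term is constant, and so is its
$\mathcal{O}(\alpha_s)$ correction. We define
\[
\psi(w)=-w\varphi'(w)=2+4w-4w(1+w)\ln(1+1/w).
\]
The complete conversion through $\mathcal{O}(\alpha^2\alpha_s)$ is then
\begin{equation}\label{conv}
\ps-\es=\frac{\alpha_e\gamma_Z}{8}
\left[\psi(c^2)-\frac{(1-2s^2)(1-4s^2)}{2c^2}\,\psi(1)\right],
\end{equation}
where $\gamma_Z$ includes its QCD correction. This difference has no factor
$M_t^2$, so it does not affect the results of Ref.~\cite{fos} to their stated
order. The terms of Refs.~\cite{faisst,qcd} are also common to both definitions.

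To convert the $\mathcal{O}(\alpha^3)$ result of Ref.~\cite{cf}, we keep only
fermion loops. The ratio $\sum I_fQ_f/\sum Q_f^2$ is $3/8$ both for the light
fermions and for the top quark, so that $\sigma-\frac38$ is proportional to
$q^2/\Pi_{AA}$. We neglect the top-quark power corrections, of relative order
$M_Z^2/25M_t^2$. Then $\sigma=\frac38-(\frac38-s^2)/[1-a\ln(-q^2/M_Z^2)]$, with
$a=20\alpha_e/9\pi$, and Eq.~(\ref{taylor}) gives the further term
\begin{equation}\label{conv3}
\left(\ps-\es\right)_{\rm 3\ fermion\ loops}
=\left(\tfrac38-s^2\right)a\,\gamma_Z\left(2\pi a-\tfrac12\gamma_Z\right).
\end{equation}

For the numerical values we use $G_\mu=1.16638\times10^{-5}\ GeV^{-2}$,
$M_Z=91.1535\ GeV$, $\gamma_Z=0.02736$, $s^2=0.2315$ and $M_t=172.5\ GeV$, so that
$\alpha_e=1/128.8$. Then $\varphi(c^2)=0.676$, $\varphi(1)=0.545$,
$\psi(c^2)=0.543$, $\psi(1)=0.455$ and $\Omega=0.0129$. Eq.~(\ref{conv}) amounts
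to $+1.41\times10^{-5}$, and Eq.~(\ref{conv3}) to $+0.04\times10^{-5}$. Neither
depends on $M_H$, and they can be added to the published predictions of $\es$. The
first shifts the two corrections in Eq.~(\ref{eff}) by $4.3\times10^{-5}$ and
$1.8\times10^{-5}$, respectively, and leaves the predicted $M_W$ unchanged. It is
distinct from the $1.5\times10^{-6}$ effect found in Ref.~\cite{acf}, which
concerns the subtraction of non-resonant terms.

Table~\ref{tab1} shows the two-loop gauge dependence. The Landau and Feynman gauges
differ by $1.9\times10^{-5}$. This is three times the FCC-ee error quoted above,
and exceeds the largest difference, $1.6\times10^{-5}$, between the
$\overline{MS}$ and EFF results of Ref.~\cite{fos}. The three-loop effects are much
smaller: the coefficient of $\ln\xi$ in Eq.~(\ref{log}) is $9\times10^{-8}$, and
the right-hand side of Eq.~(\ref{scale}) is $-3\times10^{-7}$. They matter because
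a correct three-loop calculation of $\es$ will not pass the test of gauge
independence, and Eq.~(\ref{three}) gives the remainder it must find.

We note the limits of these results. Complete scattering amplitudes are gauge
independent, since the non-resonant terms compensate Eqs.~(\ref{two},
\ref{three}). The published two-loop values of $\es$ remain valid for
$\xi>\xi_0$, and a comparison with experiment must use the same definition on both
sides. We have not evaluated the additional cuts that modify Eq.~(\ref{three}) for
$\xi<r$, nor the other terms of $\mathcal{O}(\alpha^3)$ and
$\mathcal{O}(\alpha^2\alpha_s^2)$ in Eq.~(\ref{taylor}). The error due to the
unknown three-loop coefficients, and the dependence on the QCD scale, are not
reduced by our analysis.

In summary, we have shown that the standard $\sef$ is gauge dependent. The
dependence is bounded at two loops and unbounded at three, and we have obtained it
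explicitly in both orders. When the mixing parameter is defined at the complex
pole, the EFF scheme extends to all orders, and every truncation is independent of
the electroweak scale and of the gauge. The existing predictions carry over to this
scheme through Eqs.~(\ref{conv}, \ref{conv3}).

\begin{table}[h]
\caption{Two-loop gauge dependence of the standard parameter, from
Eqs.~(\ref{two}, \ref{conv}), in units of $10^{-5}$.}\label{tab1}
\begin{center}
\begin{tabular}{|l||r|r|}
\hline
$\xi$ & $\es(\xi)-\es(1)$ & $\ps-\es(\xi)$\\
\hline\hline
$0$ (Landau) & $-1.90$ & $3.31$\\
$0.005$ & $-1.64$ & $3.05$\\
$0.010$ & $-1.33$ & $2.74$\\
$0.015$ & $-0.93$ & $2.34$\\
$\ge0.020$ (including Feynman) & $0$ & $1.41$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
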